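\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{quest}[lem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*),itemsep=0pt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}

\title{A Short Metric Proof of the Clique Convergence Criterion for Locally Cyclic Graphs of Minimum Degree $\boldsymbol{\delta\ge 6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limbach and Winter proved that a connected, possibly infinite, locally cyclic graph of minimum degree $\delta\ge 6$ is clique divergent precisely when its universal triangular cover contains triangular-shaped graphs of every size. We give a short proof that does not use the structure theorem of Baumeister and Limbach on which theirs rests. Its main step shows that, in the simply connected case, the vertices of the $n$-th iterated clique graph are the maximal vertex sets of diameter at most $n$. The same argument covers all graphs of local girth at least six and local minimum degree at least two.
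\end{abstract}

\section{Introduction}

The \textbf{cliques} of a graph $G$ are its maximal sets of pairwise adjacent vertices, and their intersection graph is the \textbf{clique graph} $kG$. One calls $G$ \textbf{clique divergent} if no two of $G,kG,k^2G,\ldots$ are isomorphic, and \textbf{clique convergent} otherwise.

We consider \textbf{locally cyclic} graphs, in which every open neighbourhood induces a cycle. The finite ones diverge if they are 6-regular \cite{LN} and converge if their minimum degree is at least seven \cite{LNP}. For minimum degree $\delta\ge6$, finite or not, the behaviour is decided by the \textbf{triangular-shaped graphs} $\Delta_m$, the equilateral triangles of side length $m$ in the 6-regular triangulation of the plane. The criterion is due to Limbach \& Winter \cite{LW}, building on Baumeister \& Limbach \cite{BL}. For triangulations of simply connected surfaces it reads as follows.

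\begin{thmA}[\cite{LW}]
Let $G$ be locally cyclic, triangularly simply connected, and of minimum degree $\delta\ge6$. Then $G$ is clique divergent if and only if it contains $\Delta_m$ for every $m$.
\end{thmA}

Passing to covers gives the general statement.

\begin{thmB}[\cite{LW}]
Let $G$ be a finite or infinite connected locally cyclic graph of minimum degree $\delta\ge6$. Then $G$ is clique divergent if and only if its universal triangular cover contains $\Delta_m$ for every $m$.
\end{thmB}

Both directions of the known proof depend on a model of $k^nG$ whose vertices are triangular-shaped subgraphs, subject to four adjacency rules. Verifying this model takes Sections 3--7 of \cite{BL} and their appendices, where charts are extended, cliques are classified, and small side lengths are treated separately. Divergence is then obtained in \cite{LW} by enumerating neighbours in the model and locating the vertices of degree 26. Winter \cite{W} found a short proof of divergence for the hexagonal lattice, using an embedding into $\mathbb Z^3$ that is specific to that graph.

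The purpose of this article is to prove both theorems without this model. We replace it by a description in which triangles do not appear (Theorem~\ref{thm:model}):
\begin{quote}
\itshape For $G$ as in Theorem A, the vertices of $k^nG$ are the maximal subsets of $V(G)$ of diameter at most $n$. Two of them are adjacent when their union has diameter $n+1$.
\end{quote}
There are now no cliques to classify, because a family of pairwise adjacent sets has a union of diameter at most $n+1$. The rest of the verification comes from one lemma on intersecting balls and is the same for all $n$. Convergence follows by passing from a set to its closed neighbourhood. Divergence follows by measuring how far the balls of $k^nG$ are from being convex, for which four vertices suffice.

The geometric facts we use are known from the theory of bridged graphs and systolic complexes. We attribute them below and include their short proofs. The metric viewpoint was suggested by Helly graphs and injective hulls \cite{BP,CCGHO}, although no result about these is needed. The deduction of Theorem B from Theorem A follows the plan of \cite{LN,LW}. For Theorems A and B we take for granted only basic covering theory and the nerve theorem.

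\subsection{Structure of the Paper}

Section~\ref{sec:background} collects the facts about distances. Section~\ref{sec:A} establishes the description of $k^nG$ and derives Theorem A, and Section~\ref{sec:B} derives Theorem B. In Section~\ref{sec:conclusion} we extend both theorems and so answer a question from \cite{LW2}. Appendix~\ref{app} proves the standard Lemma~\ref{lem:projection}.

\section{Notation and Background}\label{sec:background}

\subsection{Basic Notation}

Graphs are simple, non-empty, connected, and locally finite. We write $d$ or $d_H$ for the distance in a graph $H$, $B_r(u)$ for the ball of radius $r$ about $u$, $N(v)$ for the graph induced on the neighbours of $v$, and $N[A]$ for the set of vertices at distance at most one from $A$. The diameter $\diam A$ of a vertex set is measured in the ambient graph. A vertex is \textbf{between} $a$ and $c$ if it lies on a shortest path from $a$ to $c$. A \textbf{step from $v$ towards $u$} is a neighbour $w$ of $v$ with $d(w,u)=d(v,u)-1$.

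The vertices of $\Delta_m$ are the triples $x\in\mathbb N_0^3$ with $x_1+x_2+x_3=m$, and $x,y$ are adjacent if $\max_i|x_i-y_i|=1$. In general, this maximum is their distance in $\Delta_m$. The $i$-th \textbf{corner} is the vertex with $x_i=m$.

The \textbf{clique complex} of a graph has the complete subgraphs as simplices. If it is simply connected, the graph is \textbf{triangularly simply connected}. A \textbf{triangular covering map} is a homomorphism $p\colon\tilde H\to H$ that restricts to an isomorphism of induced subgraphs $N[x]\to N[p(x)]$ for each $x$. Such maps are the coverings of clique complexes, so ordinary covering theory applies (see \cite{R}). Every $H$ has a triangularly simply connected cover, its \textbf{universal triangular cover}. This cover is unique up to isomorphism, and its fibres are the orbits of the deck transformation group. A triangular covering map onto a triangularly simply connected graph is an isomorphism.

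\subsection{Steps and Convexity}

\textit{Until the end of Section~\ref{sec:A}, $G$ is locally cyclic, triangularly simply connected, and of minimum degree $\delta\ge6$.} Simple connectivity enters only through the next lemma, a special case of the projection lemma \cite{C00,JS}. It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:projection}
For every vertex $z$ of $G$:
\begin{enumerate}
\item[\upshape(P)] any two steps from a vertex towards $z$ are equal or adjacent;
\item[\upshape(T)] adjacent vertices at the same distance from $z$ have a common step towards $z$.
\end{enumerate}
\end{lem}

Call a path $wvy$ \textbf{straight} if $w$ and $y$ are the ends of a path of length three in $N(v)$. As $N(v)$ has no cycle of length less than six, they are then at distance three in $N(v)$. If $w$ is a step from $v$ towards $z$, then by (P) and (T) every neighbour of $v$ that is no farther from $z$ than $v$ lies within distance two of $w$ in $N(v)$. This gives (S) below, and (E) follows because every edge $wv$ extends to a straight path.
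\begin{enumerate}
\item[(S)] If $wvy$ is straight and $w$ is a step from $v$ towards $z$, then $d(y,z)=d(v,z)+1$.
\item[(E)] For all $v$ and $z$, some neighbour of $v$ is farther from $z$ than $v$ is. Consequently, $\diam N[A]=\diam A+2$ for every finite $A\neq\varnothing$.
\end{enumerate}

Balls in $G$ are convex \cite{SC,FJ}. We need a quantitative form of this fact.

\begin{lem}\label{lem:convex}
All vertices $a,b,c,z$ of $G$ satisfy
\[
d(b,z)\le\max\{d(a,z),d(c,z)\}+d(a,b)+d(b,c)-d(a,c).
\]
In particular, balls are \textbf{convex}: a ball containing $a$ and $c$ contains every vertex between them.
\end{lem}

\begin{proof}
Call the distance from $z$ the height, and let $R$ be the larger of the heights of $a$ and $c$. Consider a walk from $a$ to $c$ of maximum height $h>R$. Let $x_1\ldots x_j$ be a maximal segment at height $h$, preceded by $y_0$ and followed by $y_j$. For $0<i<j$, choose by (T) a common step $y_i$ from $x_i$ and $x_{i+1}$ towards $z$. By (P), consecutive terms of $y_0,\ldots,y_j$ are equal or adjacent. Replace $y_0x_1\ldots x_jy_j$ by $y_0\ldots y_j$, dropping repetitions. Doing so for all such segments gives a strictly shorter walk of maximum height $h-1$.

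Starting from a walk of length $d(a,b)+d(b,c)$ through $b$, we can shorten at least $d(b,z)-R$ times, and the length never falls below $d(a,c)$.
\end{proof}

\begin{lem}\label{lem:steps}
Let $v$ be a vertex of $G$.
\begin{enumerate}
\item If $d(u,u')<d(u,v)$, then some step from $v$ leads towards both $u$ and $u'$.
\item Let $U\ne\varnothing$ be a vertex set. If for all $u,u'\in U$ some step from $v$ leads towards both, then some step from $v$ leads towards every vertex of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Note that $v\neq u'$. We use induction on $d(v,u')$. Let $w$ be a step from $v$ towards $u'$. Convexity gives $d(u,w)\le d(u,v)$, and if this is strict, $w$ will do. Otherwise, induction gives a step $w'$ from $w$ towards both $u$ and $u'$, and (T) gives a common step $y$ from $v$ and $w$ towards $u$. By (P) we have $d(y,w')\le1$. Hence $d(y,u')\le d(w,u')$, and $y$ will do.

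(ii) The graph $N(v)$ has no triangle. By (P), the steps towards any one $u\in U$ therefore form a vertex or an edge of $N(v)$. Pairwise intersecting vertices and edges of a triangle-free graph have a vertex in common.
\end{proof}

\subsection{Triangular-Shaped Subgraphs}

The next lemma translates between subgraphs $\Delta_m$ and distances. Part (ii) expresses the known fact that metric triangles in $G$ are equilateral \cite{C89} and flat (see \cite{CLR}).

\begin{lem}\label{lem:triangles}\leavevmode
\begin{enumerate}
\item Every subgraph $\Delta_m$ of $G$ is isometric, and in particular induced.
\item If no step from $v_1$ leads towards both $v_2$ and $v_3$, then $G$ contains $\Delta_m$ for $m=d(v_1,v_2)+d(v_1,v_3)-d(v_2,v_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to show that $x$ has $G$-distance $m-x_i$ from the $i$-th corner, since then $d(x,y)\ge\max_i|x_i-y_i|$. Take $i=1$ and use induction on $x_2+x_3$. For $x_2,x_3\le1$ the claim holds because $G$ has no $K_4$. Otherwise, say $x_2\ge2$, apply (S) to the straight path formed by $x+(2,-2,0)$, $x+(1,-1,0)$, and $x$.

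(ii) If some step from $v_2$ leads towards both $v_1$ and $v_3$, replace $v_2$ by it, and likewise for $v_3$. This preserves $m$ and the hypothesis, and decreases $d(v_2,v_3)$. So we may assume that no $v_i$ has a step towards both of the others.

Let $\{i,j,l\}=\{1,2,3\}$ and let $y$ be between $v_j$ and $v_l$. Then $d(v_i,y)\ge d(v_i,v_j)$, as otherwise Lemma~\ref{lem:steps}(i) gives a step from $v_j$ towards $v_i$ and $y$, hence towards $v_l$. Taking $y=v_l$ shows that the three distances $d(v_i,v_j)$ agree, so they equal $m$. With convexity we obtain
\begin{equation}\label{eq:equilateral}
d(v_i,y)=m\quad\text{for all $y$ between $v_j$ and $v_l$.}
\end{equation}

We define $\varphi\colon V(\Delta_m)\to V(G)$ row by row, so that $d(v_1,\varphi(x))=m-x_1$ and neighbours have equal or adjacent images. Map the row $x_1=0$ to a shortest path from $\varphi(0,m,0)=v_2$ to $\varphi(0,0,m)=v_3$, as \eqref{eq:equilateral} permits. A vertex of a later row has two neighbours in the preceding row. Send it to a common step from their images towards $v_1$, which exists by (T). By (P), consecutive vertices of the new row have equal or adjacent images.

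For any $x$, the vertex $y=\varphi(x_1,0,m-x_1)$ has distance $m-x_1$ from $v_1$ and at most $x_1$ from $v_3$, so it is between them. By \eqref{eq:equilateral},
\[
m=d(v_2,y)\le d(v_2,\varphi(x))+d(\varphi(x),y)\le(m-x_2)+x_2,
\]
which forces $d(v_2,\varphi(x))=m-x_2$. Thus $\varphi(x)$ determines $x_1$ and $x_2$, and $\varphi$ is an embedding.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\subsection{The Metric Clique Graph}

\begin{defi}
For $n\ge0$, an \textbf{$n$-clique} is a maximal subset of $V(G)$ of diameter at most $n$. The \textbf{metric clique graph} $M_n$ has the $n$-cliques as vertices, with $C$ and $C'$ adjacent if $\diam(C\cup C')=n+1$.
\end{defi}

Thus $M_0\cong G$, and the 1-cliques are the cliques. Every set of diameter at most $n$ lies in an $n$-clique. An $n$-clique $C$ is the intersection of the balls $B_n(c)$ with $c\in C$. Two $n$-cliques are equal exactly when their union has diameter at most $n$.

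The following lemma is the core of the proof.

\begin{lem}\label{lem:balls}
Let $B_{r_i}(u_i)$, $i\in I$, be balls with a common vertex $z$, and let $v$ satisfy $d(v,u_i)\le r_i+1$ for all $i$. Suppose that, of any two of these balls that miss $v$, one contains the centre of the other. Then $v$, or some step from $v$ towards $z$, lies in all the balls.
\end{lem}

\begin{proof}
Assume that some ball misses $v$, so that $v\ne z$. Let $U$ consist of $z$ and the centres of the balls that miss $v$. Any two distinct vertices of $U$ can be named $u_i$ and $u'$ so that $d(u_i,u')\le r_i<d(u_i,v)$. By Lemma~\ref{lem:steps}, some step $w$ from $v$ leads towards every vertex of $U$. The balls that miss $v$ contain $w$ because $w$ is closer to their centres. The other balls contain $v$ and $z$, and hence $w$ by convexity.
\end{proof}

\begin{lem}\label{lem:cliques}
Let $n\ge0$.
\begin{enumerate}
\item If $v$ is within distance $n+1$ of all vertices of an $n$-clique $C$, then $v\in N[C]$. More precisely, for each $z\in C$, either $v$ or a step from $v$ towards $z$ lies in $C$.
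\item If the $(n+1)$-cliques $D,D'$ are equal or adjacent, then each $z\in D\cap D'$ lies in an $n$-clique $C\subseteq D\cap D'$.
\item Adjacent $(n+1)$-cliques $D,D'$ intersect.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply Lemma~\ref{lem:balls} to the balls $B_n(c)$ with $c\in C$.

(ii) Let $C$ be maximal among the subsets of $D\cap D'$ that contain $z$ and have diameter at most $n$. Then
\begin{equation}\label{eq:C}
C=\bigcap_{c\in C}B_n(c)\;\cap\bigcap_{x\in D\cup D'}B_{n+1}(x).
\end{equation}
Let $v\in D$. It is within distance one of each of these balls, and those that miss it have their centres in $D'$. Of two balls that miss $v$, either one has radius $n+1$ and contains all of $D'$, or both have radius $n$ and contain each other's centres. So Lemma~\ref{lem:balls} gives $v\in N[C]$, and by symmetry $D\cup D'\subseteq N[C]$. A vertex within distance $n$ of all of $C$ is therefore within distance $n+1$ of all of $D\cup D'$, and lies in $C$ by \eqref{eq:C}. Hence $C$ is an $n$-clique.

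(iii) Applying (ii) repeatedly to equal sets, we find a clique $Q\subseteq D'$ of $G$. Suppose that $Q$ is disjoint from $D$, and choose $z\in D$ with the most neighbours in $Q$. It has at least one, as $Q\subseteq N[D]$ by (i). Since $Q$ is maximal, some $v\in Q$ has $d(v,z)=2$. By (i), there is a step $w\in D$ from $v$ towards $z$. The neighbours of $z$ in $Q$ are also steps from $v$ towards $z$, so they are adjacent to $w$ by (P). As $v$ is adjacent to $w$ too, this contradicts the choice of $z$.
\end{proof}

\begin{theo}\label{thm:model}
For each $n\ge0$ there is an isomorphism $M_n\cong k^nG$ that commutes with the action of $\Aut(G)$.
\end{theo}

\begin{proof}
For an $(n+1)$-clique $D$, let $Q(D)$ be the set of $n$-cliques contained in $D$. This assignment commutes with $\Aut(G)$, so by induction it suffices to show that it is an isomorphism $M_{n+1}\to kM_n$.

The members of $Q(D)$ are pairwise adjacent. Conversely, a family of pairwise adjacent $n$-cliques has a union of diameter at most $n+1$, and so lies in some $Q(D)$. By Lemma~\ref{lem:cliques}(ii), the union of $Q(D)$ is $D$, so $Q(D)\subseteq Q(D')$ forces $D=D'$. Hence $D\mapsto Q(D)$ is a bijection onto the cliques of $M_n$.

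If $D$ and $D'$ are adjacent, then $Q(D)$ meets $Q(D')$ by Lemma~\ref{lem:cliques}(iii) and (ii). Conversely, if $C\in Q(D)\cap Q(D')$, then $D\cup D'\subseteq N[C]$ by Lemma~\ref{lem:cliques}(i), and so $\diam(D\cup D')\le n+2$.
\end{proof}

\subsection{Convergence}

We compare $M_n$ and $M_{n+2}$ through the metric form of the classical map that sends a vertex to the set of cliques containing it (cf.\ \cite{E}).

\begin{lem}\label{lem:embedding}
The map $C\mapsto N[C]$ embeds $M_n$ as an induced subgraph of $M_{n+2}$.
\end{lem}

\begin{proof}
The set $N[C]$ has diameter at most $n+2$. A vertex within distance $n+2$ of all of $N[C]$ is within distance $n+1$ of all of $C$ by (E), and lies in $N[C]$ by Lemma~\ref{lem:cliques}(i). So $N[C]$ is an $(n+2)$-clique. Again by (E), $\diam(N[C]\cup N[C'])=\diam(C\cup C')+2$. Hence the map is injective and preserves adjacency and non-adjacency.
\end{proof}

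\begin{lem}\label{lem:convergence}
If $G$ does not contain $\Delta_{n+1}$, then this embedding is onto. Consequently, there is an isomorphism $k^nG\cong k^{n+2}G$ that commutes with $\Aut(G)$.
\end{lem}

\begin{proof}
Let $D$ be an $(n+2)$-clique. As $G$ contains no $\Delta_m$ with $m\ge n+1$, Lemma~\ref{lem:triangles}(ii) gives:
\begin{enumerate}
\item[$(*)$] if $u,u'\in D$ and $d(y,u)+d(y,u')\ge2n+3$, then some step from $y$ leads towards both $u$ and $u'$.
\end{enumerate}
Let $A$ be the set of vertices within distance $n+1$ of all of $D$. Then $N[A]\subseteq D$ by the maximality of $D$. We claim that equality holds.

Let $v\in D\setminus A$, so that $U=\{u\in D\mid d(v,u)=n+2\}$ is non-empty. By $(*)$ and Lemma~\ref{lem:steps}(ii), some step $w$ from $v$ leads towards every vertex of $U$. Suppose that $d(w,u')\ge n+2$ for some $u'\in D$. Then $u'\notin U$, so $v$ is a step from $w$ towards $u'$. Fix $u\in U$. As $d(w,u)=n+1$, $(*)$ gives a step $w'$ from $w$ towards both $u$ and $u'$. By (P) we have $d(v,w')\le1$, whence $d(v,u)\le n+1$, a contradiction. So $w\in A$, which proves the claim.

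Now (E) gives $\diam A\le n$. For an $n$-clique $C\supseteq A$ we have $D\subseteq N[C]$, and hence $D=N[C]$. The last assertion follows from Theorem~\ref{thm:model}.
\end{proof}

\subsection{Divergence}

Our invariant is the amount by which a graph $H$ violates Lemma~\ref{lem:convex}:
\begin{equation}\label{eq:beta}
\beta(H):=\sup_{a,b,c,z\in V(H)}\Big(d(b,z)-\max\{d(a,z),d(c,z)\}-d(a,b)-d(b,c)+d(a,c)\Big).
\end{equation}
We show that it is finite on each $k^nG$, and that large triangles make it large.

\begin{lem}\label{lem:upper}
We have $\beta(k^nG)\le5n$ for all $n\ge0$.
\end{lem}

\begin{proof}
For cliques $Q\ni q$ and $Q'\ni q'$ of any graph $H$, we have the familiar estimate $|d_{kH}(Q,Q')-d_H(q,q')|\le1$ (cf.\ \cite{P}). For one direction, extend each edge of a path in $H$ to a clique. For the other, pick a common vertex of each two consecutive cliques of a path in $kH$. Replacing four cliques by one vertex of each thus changes each of the five terms in \eqref{eq:beta} by at most one, so $\beta(kH)\le\beta(H)+5$. Finally, $\beta(G)\le0$ by Lemma~\ref{lem:convex}.
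\end{proof}

\begin{lem}\label{lem:lower}
If $G$ contains $\Delta_{4r}$, then $\beta(k^{2r}G)\ge r$.
\end{lem}

\begin{proof}
We work in $M_{2r}$ and write $\rho$ for its distance. By Lemma~\ref{lem:embedding}, the map $v\mapsto\hat v:=B_r(v)$ embeds $G$ into $M_{2r}$. We need two facts about this embedding, valid for all $r\ge0$.

\textit{Claim 1: $\rho(\hat u,\hat v)=d(u,v)$.} Put $\ell=\rho(\hat u,\hat v)$, so that $\ell\le d(u,v)$. Adjacent $2r$-cliques $C,C'$ satisfy $C'\subseteq N[C]$ by Lemma~\ref{lem:cliques}(i), so $B_r(v)\subseteq B_{r+\ell}(u)$. By (E), $B_r(v)$ contains a vertex at distance $d(u,v)+r$ from $u$. Hence $d(u,v)\le\ell$.

\textit{Claim 2: $\rho(C,\hat v)\le r$ whenever $v\in C$.} This is trivial for $r=0$. For $r\ge1$, Lemma~\ref{lem:cliques}(ii) gives a $(2r-1)$-clique $C'$ and a $(2r-2)$-clique $C''$ with $v\in C''\subseteq C'\subseteq C$. The set $N[C']$ has diameter at most $2r+1$ and contains both $N[C'']$ and, by Lemma~\ref{lem:cliques}(i), $C$. So $\rho(C,N[C''])\le1$. By induction and Lemma~\ref{lem:embedding}, $\rho(N[C''],\hat v)\le r-1$, and the claim follows.

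Now consider the rhombus in $\Delta_{4r}$ with the vertices
\[
z=(4r,0,0),\quad a=(2r,2r,0),\quad c=(2r,0,2r),\quad y=(0,2r,2r).
\]
By Lemma~\ref{lem:triangles}(i), $d(y,z)=4r$ and the other five distances are $2r$. Let $C$ be a $2r$-clique containing $a$, $c$, and $y$. By Claim 2 it is within distance $r$ of $\hat a$, $\hat c$, and $\hat y$, and so $\rho(C,\hat z)\ge3r$ by Claim 1. Evaluating \eqref{eq:beta} at $\hat a,C,\hat c,\hat z$ gives
\[
\beta(M_{2r})\ge 3r-2r-r-r+2r=r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
If $G$ omits some $\Delta_m$, it is clique convergent by Lemma~\ref{lem:convergence}. Otherwise, the numbers $\beta(k^nG)$ are finite and unbounded by Lemmas~\ref{lem:upper} and~\ref{lem:lower}. The iterated clique graphs of a clique convergent graph fall into finitely many isomorphism classes, so $G$ is clique divergent.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

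It remains to recall that the clique operator respects covers. This is known \cite{LN,LW}; the proof below applies to all locally finite graphs.

\begin{lem}\label{lem:covers}
Let $p\colon\tilde H\to H$ be a triangular covering map.
\begin{enumerate}
\item The map $p_k\colon k\tilde H\to kH$, $Q\mapsto p(Q)$, is a triangular covering map.
\item If the fibres of $p$ are the orbits of a group $\Gamma$ acting on $\tilde H$, then the fibres of $p_k$ are the orbits of $\Gamma$ on $k\tilde H$.
\item If $\tilde H$ is triangularly simply connected, then so is $k\tilde H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The cliques through a vertex $x$ are the cliques of $N[x]$, so $p$ maps them bijectively to the cliques through $p(x)$. Hence $p_k$ is a homomorphism and maps the closed neighbourhood of each $Q$ in $k\tilde H$ onto that of $p(Q)$.

Let $R,R'$ be cliques with $a\in R\cap Q$ and $a'\in R'\cap Q$, and suppose that $c\in R$ and $c'\in R'$ have the same image. The vertices $a',c\in N[a]$ have equal or adjacent images, so $c\in N[a']$. As $p$ is injective on $N[a']$, we get $c=c'$. Thus $p(R)$ and $p(R')$ intersect only if $R$ and $R'$ do, and coincide only if $R$ and $R'$ do.

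(ii) Each orbit lies in a fibre. Conversely, if $p(Q)=p(Q')$, then some $\gamma\in\Gamma$ takes a vertex of $Q$ to a vertex of $Q'$. The cliques $\gamma Q$ and $Q'$ share a vertex and have the same image, so they are equal.

(iii) By the nerve theorem \cite[Theorem 10.6]{Bj}, a simplicial complex covered by subcomplexes whose non-empty finite intersections are contractible is homotopy equivalent to the nerve of this family. Apply it to the clique complex of $\tilde H$ and its maximal simplices. The nerve is simply connected, and it is a subcomplex of the clique complex of $k\tilde H$ that contains the whole 1-skeleton. So the latter complex is simply connected too.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\tilde G$ be the universal triangular cover of $G$ and $\Gamma$ its deck transformation group. Then $\tilde G$ satisfies the hypotheses of Theorem A. By Lemma~\ref{lem:covers} and induction, $k^n\tilde G$ is the universal triangular cover of $k^nG$, with the $\Gamma$-orbits as fibres. So $k^nG$ is isomorphic to the quotient $(k^n\tilde G)/\Gamma$, in which two orbits are adjacent if they have adjacent members.

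If $\tilde G$ contains every $\Delta_m$, then the graphs $k^n\tilde G$ are pairwise non-isomorphic by Theorem A. By the uniqueness of universal covers, so are the graphs $k^nG$. If $\tilde G$ omits $\Delta_{n+1}$, then the isomorphism $k^n\tilde G\cong k^{n+2}\tilde G$ of Lemma~\ref{lem:convergence} commutes with $\Gamma$, and descends to $k^nG\cong k^{n+2}G$.
\end{proof}

\section{Conclusion and Further Questions}\label{sec:conclusion}

The proof made little use of $G$ being a surface, and it gives more at no extra cost. A graph has \textbf{local girth} at least six and \textbf{local minimum degree} at least two if every $N(v)$ has girth at least six and minimum degree at least two.

\begin{cor}\label{cor:girth}
Theorems A and B hold for all connected locally finite graphs of local girth at least six and local minimum degree at least two.
\end{cor}

\begin{proof}
We may assume that the graph has an edge. Apart from Lemma~\ref{lem:projection}, we used only that $N(v)$ has no cycle of length less than six and that a path of length three starts at each of its vertices. Both remain true. In the simply connected case, the clique complex is systolic. The projection lemma \cite[Lemma 7.7]{JS} then states that, for a simplex whose vertices all have distance $r\ge1$ from $z$, their common neighbours at distance $r-1$ from $z$ form a non-empty simplex. Applied to vertices and edges, this gives (P) and (T).
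\end{proof}

The criterion depends only on the universal cover. So in this class a graph and its triangular covers converge or diverge together, which answers the question on cover stability posed in \cite{LW2}. Whether Theorem B extends to local girth at least six was asked in \cite{LW}. Corollary~\ref{cor:girth} confirms this under the degree condition, which cannot simply be dropped because there are infinite triangle-free clique divergent graphs \cite{LW2}.

Beyond (P) and (T), the proof of Theorem~\ref{thm:model} uses only the absence of $K_4$, in Lemma~\ref{lem:steps}(ii). This suggests looking at higher dimensions.

\begin{quest}
Does $k^nG\cong M_n$ hold for the 1-skeleton $G$ of every locally finite systolic complex?
\end{quest}

\begin{thebibliography}{99}\small
\bibitem{BP} H.-J. Bandelt and E. Prisner. Clique graphs and Helly graphs. \textit{J. Combin. Theory Ser. B}, 51:34--45, 1991.
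\bibitem{BL} M. Baumeister and A. M. Limbach. Clique dynamics of locally cyclic graphs with $\delta\ge6$. \textit{Discrete Math.}, 345(7):112873, 2022.
\bibitem{Bj} A. Bj\"orner. Topological methods. In \textit{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.
\bibitem{CCGHO} J. Chalopin, V. Chepoi, A. Genevois, H. Hirai, and D. Osajda. Helly groups. arXiv:2002.06895.
\bibitem{C89} V. Chepoi. Classification of graphs by means of metric triangles. \textit{Metody Diskret. Analiz.}, 49:75--93, 1989.
\bibitem{C00} V. Chepoi. Graphs of some CAT(0) complexes. \textit{Adv. Appl. Math.}, 24:125--179, 2000.
\bibitem{CLR} V. Chepoi, A. Labourel, and S. Ratel. Distance labeling schemes for $K_4$-free bridged graphs. arXiv:2007.14192.
\bibitem{E} F. Escalante. \"Uber iterierte Clique-Graphen. \textit{Abh. Math. Sem. Univ. Hamburg}, 39:59--68, 1973.
\bibitem{FJ} M. Farber and R. E. Jamison. On local convexity in graphs. \textit{Discrete Math.}, 66:231--247, 1987.
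\bibitem{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski. Simplicial nonpositive curvature. \textit{Publ. Math. IH\'ES}, 104:1--85, 2006.
\bibitem{LN} F. Larri\'on and V. Neumann-Lara. Locally $C_6$ graphs are clique divergent. \textit{Discrete Math.}, 215:159--170, 2000.
\bibitem{LNP} F. Larri\'on, V. Neumann-Lara, and M. A. Piza\~na. Whitney triangulations, local girth and iterated clique graphs. \textit{Discrete Math.}, 258:123--135, 2002.
\bibitem{LW} A. M. Limbach and M. Winter. Characterising clique convergence for locally cyclic graphs of minimum degree $\delta\ge6$. \textit{Discrete Math.}, 347(11):114144, 2024. arXiv:2305.00503.
\bibitem{LW2} A. M. Limbach and M. Winter. When do graph covers preserve the clique dynamics of infinite graphs? arXiv:2503.22893.
\bibitem{P} M. A. Piza\~na. Distances and diameters on iterated clique graphs. \textit{Discrete Appl. Math.}, 141:255--261, 2004.
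\bibitem{R} J. Rotman. Covering complexes with applications to algebra. \textit{Rocky Mountain J. Math.}, 3:641--674, 1973.
\bibitem{SC} V. P. Soltan and V. Chepoi. Conditions for invariance of set diameters under $d$-convexification in a graph. \textit{Cybernetics}, 19:750--756, 1983.
\bibitem{W} M. Winter. The clique graphs of the hexagonal lattice -- an explicit construction and a short proof of divergence. arXiv:2307.11238.
\end{thebibliography}

\appendix

\section{The Projection Lemma for Locally Cyclic Graphs}\label{app}

We use the classical construction of the universal cover in concentric layers.

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
Put $S_0=\{z\}$. We build triangulated discs $X_1\subset X_2\subset\cdots$, where $X_r$ has vertex set $S_0\cup\dots\cup S_r$ and boundary cycle $S_r$, together with a homomorphism $p$ to $G$, such that:
\begin{enumerate}[label=(\alph*)]
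\item edges join equal or consecutive layers; each vertex of $S_r$ has one neighbour or two adjacent neighbours in $S_{r-1}$; and each edge within $S_r$ forms a triangle with a vertex of $S_{r-1}$;
\item the neighbours of each inner vertex $x$ of $X_r$ form a cycle, which $p$ maps isomorphically to $N(p(x))$.
\end{enumerate}
Start with $X_1=N[z]$ and the inclusion map. Given $X_r$, the neighbours of $x\in S_r$ form a path $L_x$ with three or four vertices, whose ends lie in $S_r$ and whose inner vertices lie in $S_{r-1}$. By (b) at these inner vertices, the image of $L_x$ does not backtrack. So $p$ maps $L_x$ injectively onto an arc of the cycle $N(p(x))$, and this arc misses at least two vertices because $\delta\ge6$. Complete $L_x$ to a copy of that cycle by a path of new vertices, join these to $x$, and extend $p$ accordingly.

Let $xx'$ be an edge of $S_r$. Its image lies in exactly two triangles of $G$, one of which comes from the triangle of $X_r$ on $xx'$. So the new neighbour of $x$ next to $x'$ and the new neighbour of $x'$ next to $x$ have the same image, and we identify them. As each new path has two distinct ends, the new paths join up to a cycle $S_{r+1}$. The resulting disc $X_{r+1}$ satisfies (a) and (b).

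In $X=\bigcup_rX_r$, the layer $S_r$ consists of the vertices at distance $r$ from $z$, so (a) gives (P) and (T) for $X$ and $z$. By (b), $p\colon X\to G$ is a triangular covering map. It is an isomorphism because $G$ is triangularly simply connected.
\end{proof}

\end{document}
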